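\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Transport-entropy inequalities and matrix concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a law on the line to be a limit of spectral distributions of isotropic Lipschitz matrix functions of measures satisfying Talagrand's inequality $\T_2$. The condition is the same as under the Poincar\'e inequality. In particular, dimension-free Gaussian concentration does not imply subgaussian matrix concentration: the optimal bound for $d\times d$ matrices under $\T_2$ has order $\log d$, and not $\sqrt{\log d}$.
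\end{abstract}

\maketitle

\section{Introduction}

Since the works of Marton \cite{Ma86} and Talagrand \cite{Ta96}, transport-entropy inequalities have been a standard route to concentration of measure. The quadratic inequality $\T_2$ lies between the logarithmic Sobolev and Poincar\'e inequalities \cite{OV00,BGL01}, and Gozlan \cite{Go09} proved that it is equivalent to dimension-free Gaussian concentration. For real Lipschitz functions, even on product spaces, it thus gives the same Gaussian bounds as the logarithmic Sobolev inequality. The two inequalities are nevertheless different, by examples of Cattiaux and Guillin \cite{CG06} and of Gozlan \cite{Go12}.

In this paper we determine what $\T_2$ gives for \emph{matrix-valued} Lipschitz functions. It turns out to give no more than the Poincar\'e inequality.

Let us fix the definitions. A probability measure $\mu$ on $\R^N$ satisfies $\T_2(C)$ if, for every probability measure $\nu$,
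$$\inf_{\pi}\iint|x-y|^2\,\pi(dxdy)\leq C\,\H(\nu\mid\mu),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\H$ is the relative entropy. The inequality $\T_2(1)$ implies the Poincar\'e inequality
\begin{equation}\label{Poincare}
\Var_\mu(f)\leq\int|\nabla f|^2\,d\mu,\qquad\forall f\text{ Lipschitz},
\end{equation}
where $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$.

We write $\Sym_d$ for the real symmetric $d\times d$ matrices and $\preceq$ for their usual order. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $|\cdot|$. A smooth function $M:\R^N\to\Sym_d$ will be called \emph{$\sigma$-Lipschitz} if
\begin{equation}\label{Lipschitz}
\Gamma(M)(x):=\sum_{i=1}^N(\partial_iM(x))^2\preceq\sigma^2I,\qquad\forall x\in\R^N.
\end{equation}
This is the usual hypothesis of nonlinear matrix concentration. For linear $M$, the best $\sigma^2$ is the variance parameter of the noncommutative Khintchine inequality \cite{Tr15}.

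Let $X$ have law $\mu$ and let $M$ be $\sigma$-Lipschitz. Under the Bakry--\'Emery condition, Huang and Tropp \cite{HT21b} proved the subgaussian estimate
\begin{equation}\label{subgaussian}
\E\|M(X)-\E M(X)\|\leq C\sigma\sqrt{\log(2d)}.
\end{equation}
Under \eqref{Poincare} alone, the results of Aoun, Banna and Youssef \cite{ABY20}, Garg, Kathuria and Srivastava \cite{GKS21}, and Huang and Tropp \cite{HT21a} give
\begin{equation}\label{subexponential}
\E\|M(X)-\E M(X)\|\leq C\sigma\log(2d).
\end{equation}
From now on, $C$ and $c$ denote positive universal constants.

There are good reasons to expect \eqref{subgaussian} under $\T_2(1)$. It holds for diagonal $M$, by a union bound. It holds for linear $M$, because a subgaussian vector is dominated in convex order by a Gaussian vector (see \cite{ST26}). For every $M$, the variable $\|M(X)-\E M(X)\|$ has Gaussian tails around its mean. We shall see that \eqref{subgaussian} fails all the same.

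Say that $M(X)$ is \emph{isotropic} if its law is invariant under conjugation by $\SO(d)$. Its \emph{spectral distribution} is the law $\rho$ on $\R$ given by $\int\varphi\,d\rho=d^{-1}\E\tr\varphi(M(X))$. As in \cite{Go12}, we describe a law $\rho$ through the monotone map
$$T_\rho=F_\rho^{-1}\circ F_{\mu_1},$$
which sends $\mu_1(dx)=e^{-|x|}\,dx/2$ onto $\rho$. Here $F$ denotes a distribution function and $F^{-1}(u)=\inf\{x;F(x)\geq u\}$. Our main result is the following.

\begin{thm}\label{main}
For a probability measure $\rho$ on $\R$, the following are equivalent.
\begin{enumerate}
\item For some $\sigma_1>0$, $\rho$ is a weak limit of spectral distributions of isotropic matrices $M(X)$, where $M$ is $\sigma_1$-Lipschitz and the law of $X$ satisfies $\T_2(1)$. The dimensions $N$ and $d$ may vary.
\item The same holds for some $\sigma_2>0$, with \eqref{Poincare} in place of $\T_2(1)$.
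\item For some $b>0$,
\begin{equation}\label{contraction}
|T_\rho(x)-T_\rho(y)|\leq b\,(1+|x-y|),\qquad\forall x,y\in\R.
\end{equation}
\end{enumerate}
The optimal constants satisfy $b/8\leq\sigma_2\leq\sigma_1\leq960\,b$.
\end{thm}

This should be compared with the case $d=1$. The law of a real Lipschitz function of $X$ inherits $\T_2$. By the main theorem of \cite{Go12}, it then satisfies \eqref{contraction} with $\sqrt{1+|x-y|}$ in place of $1+|x-y|$. In large dimension the square root is lost completely. For example, $\mu_1$ itself is a limiting spectral distribution. The construction is quantitative and shows that \eqref{subexponential} is sharp under $\T_2$.

\begin{thm}\label{counterexample}
For every sufficiently large $d$, there are a compactly supported probability measure $\mu$ on some $\R^N$ satisfying $\T_2(1)$ and a $1$-Lipschitz function $M:\R^N\to\Sym_d$ such that
$$\E M(X)=0\qquad\text{and}\qquad\|M(X)\|\geq c\log d\quad\text{almost surely}.$$
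Moreover, $\Ent_\mu(e^h)\leq\frac14\int|\nabla h|^2e^h\,d\mu$ for every locally Lipschitz $h$ whose oscillation on the support of $\mu$ is at most $\sqrt d$.
\end{thm}

Here $\Ent_\mu(f)=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu$. We do not settle whether the unrestricted logarithmic Sobolev inequality implies \eqref{subgaussian}. Theorem \ref{counterexample} shows that its restriction to exponents of oscillation at most $\sqrt d$ does not.

Both theorems come from one realization principle. Every Lipschitz function on a finite symmetric Markov chain with a spectral gap is the spectrum of a Lipschitz matrix function of a $\T_2$ measure.

\begin{thm}\label{realization}
There is a universal integer $K$ with the following property. Let $m\geq2$ and let $(\kappa_{jk})$ be a symmetric $m\times m$ matrix with entries in $[0,m]$ such that
\begin{equation}\label{gap}
\sum_jf_j^2\leq\sum_{j<k}\kappa_{jk}(f_j-f_k)^2\qquad\text{whenever }\sum_jf_j=0.
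\end{equation}
Let $\lambda\in\R^m$ satisfy
\begin{equation}\label{discrete Lipschitz}
\sum_k\kappa_{jk}(\lambda_j-\lambda_k)^2\leq1,\qquad\forall j.
\end{equation}
Let $n\geq Km^{17}$ and $d=mn$, and let $\Lambda$ be the diagonal matrix in which each $\lambda_j$ is repeated $n$ times. Then there are a compactly supported $\mu$ satisfying $\T_2(1)$ and a $64$-Lipschitz function $M$ such that $M(X)$ has the law of $U\Lambda U^T$, with $U$ uniform on $\SO(d)$. In addition, $\Ent_\mu(e^h)\leq\frac14\int|\nabla h|^2e^h\,d\mu$ whenever $h$ is locally Lipschitz with oscillation at most $n/(32m^3)$ on the support of $\mu$.
\end{thm}

The idea is to let the $j$th and $k$th eigenspaces rotate into each other at rate $\kappa_{jk}$. The matrix $U\Lambda U^T$ is Lipschitz for this diffusion on $\SO(d)$, and its spectrum never moves. When $n$ is large, a polynomial of degree $r\ll n$ orthogonal to the lower degrees relaxes at rate at least $r/2$, much as in Gaussian space. This yields a logarithmic Sobolev inequality for densities that are not too large. We then fold $\SO(d)$ into a Euclidean ball small enough for this restricted inequality to imply $\T_2$. The folding leaves a tubular neighborhood wide enough to extend $U\Lambda U^T$ to the whole space.

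Several ingredients are borrowed. Restricted logarithmic Sobolev inequalities were used to prove $\T_2$ in \cite{CG06}, and we use the Hamilton--Jacobi argument of \cite{BGL01}. The control of a process on a group by an underlying random walk is reminiscent of Aldous' spectral gap phenomenon \cite{CLR10}. The near orthogonality of pairings is familiar from Weingarten calculus \cite{CS06}. The embedding combines a polynomial form of Schoenberg's Gaussian kernel \cite{Sc38} with rapidly turning phases, as in Nash's twist \cite{Na54}.

Section 2 proves the restricted inequality on $\SO(d)$. Section 3 constructs the embedding and proves Theorem \ref{realization}. Theorem \ref{main} is proved in Section 4 and Theorem \ref{counterexample} in Section 5. An appendix contains the Hamilton--Jacobi argument.

\section{A restricted logarithmic Sobolev inequality on $\SO(d)$}

In Sections 2 and 3, $\kappa$ is as in Theorem \ref{realization}, $n\geq32m^3$ and $d=mn$. Set
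$$w_{jk}=\kappa_{jk}+m^{-2}\quad(j\neq k),\qquad w_{jj}=2m.$$
Then $m^{-2}\leq w_{jk}\leq2m$, and \eqref{gap} holds with $w$ in place of $\kappa$. Split $\{1,\ldots,d\}$ into consecutive blocks $I_1,\ldots,I_m$ of size $n$, and write $w(a,b)=w_{jk}$ for $a\in I_j$ and $b\in I_k$.

For a skew-symmetric matrix $Z$, let $L_Zf(U)=\frac{d}{dt}f(Ue^{tZ})|_{t=0}$. We abbreviate $L_{ab}=L_{E_{ab}}$, where $E_{ab}=e_ae_b^T-e_be_a^T$. Equip $\SO(d)$ with the left-invariant metric $g$ given by
$$g(Z)=n\sum_{a<b}\frac{Z_{ab}^2}{w(a,b)},\qquad\text{so that}\qquad|\nabla f|_g^2=\frac1n\sum_{a<b}w(a,b)(L_{ab}f)^2.$$
Integrals and entropies on $\SO(d)$ refer to the Haar probability measure.

\begin{thm}\label{restricted}
Let $S=n/(32m^3)$. Every Lipschitz function $h$ on $\SO(d)$ with $\sup h-\inf h\leq S$ satisfies
$$\Ent(e^h)\leq20\int|\nabla h|_g^2\,e^h.$$
\end{thm}

The proof compares the two operators
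$$A=-\frac1n\sum_{a<b}w(a,b)L_{ab}^2\qquad\text{and}\qquad B=-\sum_{a<b}L_{ab}^2.$$
In the representation $(\R^d)^{\otimes r}$, the first one becomes
$$A_r=-\frac1n\sum_{a<b}w(a,b)\Big(\sum_{s=1}^rE_{ab}^{(s)}\Big)^2,$$
where superscripts indicate the tensor factors on which an operator acts. A tensor is \emph{traceless} if its contraction over any two factors vanishes.

\begin{lem}\label{tensors}
If $r\leq n/(8m^2)$, then $\langle\psi,A_r\psi\rangle\geq\frac r2|\psi|^2$ for every traceless $\psi\in(\R^d)^{\otimes r}$.
\end{lem}

\proof
Put $D_j=\sum_kw_{jk}\in[1,2m^2]$, and let $D$ be the diagonal matrix equal to $D_j$ on $I_j$. The vectors $\omega_j=n^{-1/2}\sum_{a\in I_j}e_a\otimes e_a$ are orthonormal. On $\R^d\otimes\R^d$, define
$$P=\sum_j\omega_j\omega_j^T,\qquad Q=\sum_jD_j\,\omega_j\omega_j^T,\qquad G=\sum_{j,k}w_{jk}\,\omega_j\omega_k^T.$$
Direct computation gives
$$-\frac1n\sum_{a<b}w(a,b)E_{ab}^2=D-\frac{2m}nI,\qquad\frac1n\sum_{a<b}w(a,b)E_{ab}\otimes E_{ab}=G-W,$$
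where $W(e_a\otimes e_b)=n^{-1}w(a,b)\,e_b\otimes e_a$. Since $\|W\|\leq2m/n$, expanding the square yields
\begin{equation}\label{expansion}
A_r\succeq\sum_sD^{(s)}-2\sum_{s<t}G^{(st)}-\frac{2mr^2}nI.
\end{equation}

Fix $s$. For $t\neq s$, write $P^{(st)}=J_tJ_t^T$, where the isometry
$$J_t:\R^m\otimes(\R^d)^{\otimes(r-2)}\to(\R^d)^{\otimes r}$$
replaces the $j$th basis vector of $\R^m$ by $\omega_j$, placed in the factors $s,t$. Let $t'\neq s,t$. Take $\omega_j$ in the factors $s,t'$ and a vector $x$ in the factor $t$, and contract with $\omega_k$ in the factors $s,t$. The result is $n^{-1}\delta_{jk}$ times the restriction of $x$ to $I_j$. Hence $\|J_t^TJ_{t'}\|\leq1/n$, and
$$\Big\|\sum_{t\neq s}P^{(st)}\Big\|=\big\|(J_t^TJ_{t'})_{t,t'\neq s}\big\|\leq1+\frac rn.$$
The nonnegative operator $D^{(s)}-I$ commutes with every $P^{(st)}$, and $D^{(s)}P^{(st)}=Q^{(st)}$. Therefore
$$\sum_{t\neq s}(Q-P)^{(st)}=(D^{(s)}-I)\sum_{t\neq s}P^{(st)}\preceq D^{(s)}-I+\frac{2m^2r}nI.$$
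Summing over $s$ and using \eqref{expansion}, we get
\begin{equation}\label{pairs}
A_r\succeq\Big(r-\frac{4m^2r^2}n\Big)I+2\sum_{s<t}(Q-G-P)^{(st)}.
\end{equation}

Now fix $s<t$, and let $\psi_j$ be the contraction of $\psi$ with $\omega_j$ in these two factors. As $\psi$ is traceless, $\sum_j\psi_j=0$. Applying \eqref{gap} to each coordinate gives
$$\langle\psi,(Q-G-P)^{(st)}\psi\rangle=\sum_{j<k}w_{jk}|\psi_j-\psi_k|^2-\sum_j|\psi_j|^2\geq0.$$
The lemma follows from \eqref{pairs}.
\endproof

We also need two classical facts about $\SO(d)$, $d\geq4$.

\begin{enumerate}[(a)]
\item (See \cite[\S19.5 and \S25.1]{FH91}.) The irreducible representations are indexed by highest weights $\ell\in\mathbb Z^{\lfloor d/2\rfloor}$. The sequence $|\ell_i|$ is nonincreasing, and all entries are nonnegative, except possibly the last one when $d$ is even. The representation $\ell$ occurs in the complexified traceless tensors of order $r(\ell)=\sum_i|\ell_i|$. The Casimir operator $B$ acts on it as the scalar $\sum_i\ell_i(\ell_i+d-2i)$.
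\item The metric for which the $E_{ab}$ are orthonormal has Ricci curvature $(d-2)/2$. By the Bakry--\'Emery theorem \cite{BGL14},
\begin{equation}\label{Haar}
\Ent(f^2)\leq\frac4{d-2}\int fBf\leq\frac8d\int fBf.
\end{equation}
\end{enumerate}

\proof[Proof of Theorem \ref{restricted}]
By the Peter--Weyl theorem, $L^2(\SO(d))$ is the orthogonal sum of its isotypic components, which are preserved by $A$ and $B$. On a component with $r(\ell)=r$, fact (a) gives
$$\frac{dr}4\leq B\leq r^2+dr.$$
The lower bound is Chebyshev's sum inequality for the nonincreasing sequences $|\ell_i|$ and $d-2i$. The second sequence has mean at least $d/2-1\geq d/4$.

Let $r_0=n/(8m^2)$. Lemma \ref{tensors} and the bound $A\succeq B/(m^2n)$ show that, on this component,
\begin{equation}\label{low high}
A\succeq\frac r2\succeq\frac B{4d}\quad\text{if }r\leq r_0,\qquad\qquad A\succeq\frac r{4m}\geq S\quad\text{if }r>r_0.
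\end{equation}
Write $\mathcal E(f)=\int|\nabla f|_g^2$ for the quadratic form of $A$. Since $S\geq1$, \eqref{low high} implies $\Var(f)\leq2\mathcal E(f)$.

Normalize $h$ so that $f=e^{h/2}$ has $\int f^2=1$. Put $u=f-1$ and $v=\max(h,0)$. Then $0\leq v\leq S$, $\int e^v\leq2$, and
$$\int u^2=2\Big(1-\int f\Big)\leq2\Var(f)\leq4\mathcal E(f).$$
Taylor's formula at $t=1$ gives $t^2\log t^2-t^2+1\leq(t-1)^2(2+\log_+t^2)$ for $t>0$. Thus
\begin{equation}\label{Taylor entropy}
\Ent(f^2)\leq2\int u^2+\int u^2v.
\end{equation}
Decompose $u=u_0+u_1$, where $u_0$ is the projection on the components with $r\leq r_0$. The variational formula for entropy, \eqref{Haar} and \eqref{low high} give
$$\int u_0^2v\leq\Ent(u_0^2)+\log2\int u_0^2\leq32\,\mathcal E(u_0)+\log2\int u^2.$$
For the other part, \eqref{low high} gives $\int u_1^2v\leq S\int u_1^2\leq\mathcal E(u_1)$. Using $u^2\leq2u_0^2+2u_1^2$ in the last term of \eqref{Taylor entropy}, we obtain
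$$\Ent(f^2)\leq(8+8\log2+64)\,\mathcal E(f)\leq80\,\mathcal E(f)=20\int|\nabla h|_g^2\,e^h.\qedhere$$
\endproof

\section{Euclidean realization}

The \emph{reach} of a closed set $\Sigma\subset\R^N$ is the supremum of those $t$ such that every point $x$ with $\dist(x,\Sigma)<t$ has a unique nearest point $\xi(x)\in\Sigma$. Let $\Sigma$ be a smooth compact submanifold. By Federer's criterion \cite[Theorem 4.18]{Fe59}, its reach is at least $t$ if and only if
\begin{equation}\label{Federer}
\dist(y-x,T_x\Sigma)\leq\frac{|y-x|^2}{2t},\qquad\forall x,y\in\Sigma.
\end{equation}
In that case, $\xi$ is the smooth normal projection of the tubular neighborhood $\{\dist(\cdot,\Sigma)<t\}$. It is $2$-Lipschitz on $\{\dist(\cdot,\Sigma)\leq t/2\}$ by \cite[Theorem 4.8]{Fe59}.

\begin{prop}\label{embedding}
There is a smooth embedding $\Phi$ of $\SO(d)$ into some $\R^N$, with image $\Sigma$, such that
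\begin{enumerate}[(i)]
\item $g(Z)\leq|L_Z\Phi|^2\leq3g(Z)$ everywhere, for all skew-symmetric $Z$;
\item $\mathrm{diam}(\Sigma)^2\leq n/m^6$;
\item the reach of $\Sigma$ is at least $c\sqrt n/m^8$.
\end{enumerate}
\end{prop}

The coordinates of $\Phi$ will be high tensor powers. We compute their derivatives with the following lemma.

\begin{lem}\label{powers}
Let $H$ be a Hermitian matrix, $z$ a unit vector and $\gamma(t)=(e^{itH}z)^{\otimes q}$. Put $\alpha=\langle z,Hz\rangle$, $\beta=|Hz|^2$ and $\eta=|H^2z|^2$. Then
$$|\gamma'(0)|^2=q^2\alpha^2+q(\beta-\alpha^2),\qquad|\gamma''(0)|^2\leq128\,(q^4\alpha^4+q^2\beta^2+q\eta).$$
\end{lem}

\proof
Let $Y_1,\ldots,Y_q$ be independent, with law the spectral measure of $H$ at $z$. The two left hand sides are the second and fourth moments of $\sum_sY_s$. The first identity follows. For the second, use $(x+y)^4\leq8x^4+8y^4$ and $\E(\sum_s(Y_s-\alpha))^4\leq3q^2\beta^2+16q\eta$.
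\endproof

\proof[Proof of Proposition \ref{embedding}]
Set
$$\theta=2m^5,\qquad R=\frac{\sqrt n}\theta,\qquad p=\frac{\theta^2n}2,\qquad q=\theta n.$$
Then $p$ and $q$ are integers, $p\geq d$, $R^2p=n^2/2$ and $R^2q^2=n^3$. Define
$$\Phi_0(U)=R\,\Big(\tfrac1{\sqrt2}\big(1,U/\sqrt d\big)\Big)^{\otimes p}\in(\R\oplus\R^{d\times d})^{\otimes p}.$$
For $j<k$, let $u$ and $v$ be independent random vectors supported on $I_j$ and $I_k$ respectively, with independent uniform entries $\pm n^{-1/2}$. Put $\zeta=(u+iv)/\sqrt2$ and
$$\Phi_{jk}(U)=\frac R{\sqrt{w_{jk}}}\,(U\zeta)^{\otimes q}.$$
We regard $\Phi_{jk}(U)$ as an element of the finite-dimensional real Hilbert space of $(\mathbb C^d)^{\otimes q}$-valued functions of the signs, with squared norm $\E|\cdot|^2$.

Let $\Phi=(\Phi_0,(\Phi_{jk})_{j<k})$. Then $\Phi(U)=\pi(U)\Phi(I)$ for an orthogonal representation $\pi$, so all estimates may be checked at the identity.

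\medskip
\noindent\emph{Diameter.} We have $|\Phi|^2\leq R^2(1+m^4/2)\leq m^4R^2=n/(4m^6)$. This proves (ii).

\medskip
\noindent\emph{First derivatives.} We apply Lemma \ref{powers}, with $iH$ the action of $Z$. For $\Phi_0$,
$$\alpha=0,\qquad\beta=\frac{|Z|^2}{2d},\qquad\eta\leq\frac{|Z|^4}d.$$
Hence
\begin{equation}\label{first zero}
|L_Z\Phi_0|^2=\frac{n|Z|^2}{4m}=\frac n{2m}\sum_{a<b}Z_{ab}^2.
\end{equation}
This is at most $g(Z)$, and at least the contribution of the diagonal blocks to $g(Z)$.

For $\Phi_{jk}$, we have $\alpha^2=\langle u,Zv\rangle^2$ and $\beta=(|Zu|^2+|Zv|^2)/2$. Thus
$$\frac{R^2q^2}{w_{jk}}\,\E\alpha^2=\frac n{w_{jk}}\sum_{a\in I_j,\,b\in I_k}Z_{ab}^2,$$
which is exactly the contribution of the block $(j,k)$ to $g(Z)$. The remaining terms $R^2q\,\E(\beta-\alpha^2)/w_{jk}$ are nonnegative. Since $\E\beta\leq|Z|^2/(2n)$, their sum over $j<k$ is at most
$$\frac{m^4}2\,R^2q\,\frac{|Z|^2}{2n}=\frac{n|Z|^2}{8m}\leq g(Z).$$
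Together with \eqref{first zero}, this proves (i).

\medskip
\noindent\emph{Second derivatives.} Since $p\geq d$, Lemma \ref{powers} gives
$$|L_Z^2\Phi_0|\leq C\,\frac{Rp}d\,|Z|^2\leq C\,\frac nR\,|Z|^2.$$
For $\Phi_{jk}$, we use Khintchine's inequality $\E|\sum_a\varepsilon_ax_a|^4\leq3(\sum_a|x_a|^2)^2$ in a Hilbert space, twice in the case of $\alpha$. We find
$$\E\alpha^4\leq\frac{9|Z|^4}{n^4},\qquad\E\beta^2\leq\frac{3|Z|^4}{n^2},\qquad\E\eta\leq\frac{|Z|^4}n.$$
As $q/n=\theta\geq1$, it follows that $|L_Z^2\Phi_{jk}|^2\leq Cm^2R^2\theta^4|Z|^4$. Summing over $j<k$ and using $R\theta^2=n/R$, we obtain
\begin{equation}\label{second}
|L_Z^2\Phi|\leq C\,\frac{m^2n}R\,|Z|^2.
\end{equation}

\medskip
\noindent\emph{Reach.} Let $U\in\SO(d)$ and $\delta=|\Phi(U)-\Phi(I)|$. From
$$\langle\Phi_0(U),\Phi_0(I)\rangle=R^2\Big(1-\frac{|U-I|^2}{4d}\Big)^p$$
and $2(1-e^{-x})\geq\min(1,x)$ for $x\geq0$, we deduce
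$$\delta^2\geq\min\Big(R^2,\frac{n|U-I|^2}{8m}\Big).$$
In particular $\Phi$ is injective, and so it is an embedding by (i).

Suppose that $\delta<R$. Write $U=e^Z$ with all rotation angles in $[-\pi,\pi]$. Then $|Z|\leq2|U-I|$, so $n|Z|^2\leq32m\delta^2$. Taylor's formula for $t\mapsto\Phi(e^{tZ})$ and \eqref{second} give
$$|\Phi(U)-\Phi(I)-L_Z\Phi(I)|\leq C\,\frac{m^3}R\,\delta^2.$$
Thus $\Phi(U)-\Phi(I)$ is within $Cm^3\delta^2/R$ of the tangent space at $\Phi(I)$. When $\delta\geq R$ the same bound holds, because this distance is at most $\delta\leq\delta^2/R$. By \eqref{Federer}, the reach is at least $cR/m^3$, which proves (iii).
\endproof

\proof[Proof of Theorem \ref{realization}]
Adding a multiple of the identity to $M$ does not change $\Gamma(M)$, so we assume $\sum_j\lambda_j=0$. Then \eqref{gap} and \eqref{discrete Lipschitz} give $\sum_j\lambda_j^2\leq m/2$. In particular, $\|\Lambda\|^2\leq m/2$ and $(\lambda_j-\lambda_k)^2\leq m$.

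Let $\mu_0$ be the image of Haar measure under $\Phi$. By Proposition \ref{embedding}(i), $|\nabla(h\circ\Phi)|_g^2\leq3|\nabla h|^2\circ\Phi$ almost everywhere. Theorem \ref{restricted} therefore yields
\begin{equation}\label{restricted Euclidean}
\Ent_{\mu_0}(e^h)\leq60\int|\nabla h|^2e^h\,d\mu_0
\end{equation}
whenever the oscillation of $h$ on $\Sigma$ is at most $S$. Since $\mathrm{diam}(\Sigma)^2/240\leq S$, Proposition \ref{HJ} in the appendix shows that $\mu_0$ satisfies $\T_2(240)$.

Next consider $\mathcal M(U)=U\Lambda U^T$. For $a\in I_j$ and $b\in I_k$ with $a<b$,
$$(L_{ab}\mathcal M)^2=U[E_{ab},\Lambda]^2U^T=(\lambda_j-\lambda_k)^2\,U(e_ae_a^T+e_be_b^T)U^T.$$
The eigenvalues of $n^{-1}\sum_{a<b}w(a,b)(L_{ab}\mathcal M)^2$ are therefore the numbers $\sum_kw_{jk}(\lambda_j-\lambda_k)^2$, each at most $2$. In other words, if $(Z_\alpha)$ is a $g$-orthonormal basis, then
\begin{equation}\label{tangential}
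\sum_\alpha|(L_{Z_\alpha}\mathcal M)y|^2\leq2|y|^2,\qquad\forall y\in\R^d.
\end{equation}

If $K$ is large enough, the reach of $\Sigma$ is at least $t=10\sqrt m$. On $\{\dist(\cdot,\Sigma)<t/2\}$, put $M_1=\mathcal M\circ\Phi^{-1}\circ\xi$. By Proposition \ref{embedding}(i), the differential of $\Phi^{-1}\circ\xi$ has norm at most $2$ from the Euclidean metric to $g$. Hence $\partial_iM_1=\sum_\alpha c_{i\alpha}L_{Z_\alpha}\mathcal M$, where the matrix $(c_{i\alpha})$ has operator norm at most $2$. By \eqref{tangential}, $\Gamma(M_1)\preceq8I$.

Choose a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$, vanishing on a neighborhood of $[1/2,\infty)$, and with $|\chi_0'|\leq5$. Let $\chi=\chi_0(\dist(\cdot,\Sigma)/t)$ and $M_0=\chi M_1$, extended by zero. This is a smooth function on $\R^N$, and
$$\Gamma(M_0)\preceq2\chi^2\,\Gamma(M_1)+2|\nabla\chi|^2M_1^2\preceq\Big(16+\frac{25m}{t^2}\Big)I\preceq17\,I.$$
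Finally, let $\mu$ be the image of $\mu_0$ under $x\mapsto x/\sqrt{240}$, and set $M(x)=M_0(\sqrt{240}\,x)$. Then $\mu$ satisfies $\T_2(1)$, $\Gamma(M)\preceq4080\,I\preceq64^2I$, and $M(X)$ has the required law. The last assertion of the theorem is the rescaled form of \eqref{restricted Euclidean}.
\endproof

\section{Proof of Theorem \ref{main}}

We first put a Markov chain on the quantiles of $\mu_1$. Let $L\geq1$ and $m=2^{L+2}-2$. Consider the $m$ points
\begin{equation}\label{quantiles}
x_{\pm,i}=\pm\log\frac{2^{L+1}}i,\qquad1\leq i<2^{L+1}.
\end{equation}
Their images under $F_{\mu_1}$ are all the multiples of $2^{-L-2}$ in $(0,1)$ other than $1/2$. Their empirical measure therefore tends weakly to $\mu_1$ as $L\to\infty$.

\begin{lem}\label{chain}
There are symmetric rates $\kappa_{jk}\in[0,6]$ on the index set of \eqref{quantiles} which satisfy \eqref{gap}, such that $\sum_k\kappa_{jk}\leq18$ for all $j$, and such that $|x_j-x_k|\leq\log4$ whenever $\kappa_{jk}>0$.
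\end{lem}

\proof
Arrange the indices in two binary trees of depth $L$, the children of $(\pm,i)$ being $(\pm,2i)$ and $(\pm,2i+1)$. Give rate $6$ to each tree edge. Give rate $6/2^{L+1}$ to each pair among the $2^{L+1}$ leaves of the two trees. Along a tree edge, $x$ changes by at most $\log3$, and on the leaves $|x|\leq\log2$. It remains to check \eqref{gap}.

Given $f$ of sum zero, let $\tilde f$ be $f$ minus its average over the leaves. Let $s_l$ be the sum of $\tilde f^2$ over level $l$ of both trees. Let $e_l$ be the sum of the squared increments of $f$ over the edges between levels $l$ and $l+1$. Each parent has two children, so the inequality $x^2\leq\frac32y^2+3(x-y)^2$ gives
$$s_l\leq\tfrac34s_{l+1}+\tfrac32e_l,\qquad0\leq l<L.$$
Summing over $l$, we find
$$\sum_jf_j^2\leq\sum_{l\leq L}s_l\leq4s_L+6\sum_{l<L}e_l.$$
Now $s_L$ is $2^{-L-1}$ times the sum of $(f_j-f_k)^2$ over unordered pairs of leaves. This proves \eqref{gap}.
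\endproof

\proof[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2) holds because $\T_2(1)$ implies \eqref{Poincare}.

\medskip
\noindent(3) $\Rightarrow$ (1). Take the chain of Lemma \ref{chain} and set $\lambda_j=T_\rho(x_j)/(15b)$. By \eqref{contraction}, $|\lambda_j-\lambda_k|\leq1/5$ whenever $\kappa_{jk}>0$. So \eqref{discrete Lipschitz} holds. Apply Theorem \ref{realization} and multiply the resulting function by $15b$. We obtain a $960b$-Lipschitz function $M$ such that $M(X)$ is isotropic, with spectral distribution $m^{-1}\sum_j\delta_{T_\rho(x_j)}$. The map $T_\rho$ is continuous $\mu_1$-almost everywhere, so these distributions tend to $\rho$ as $L\to\infty$.

\medskip
\noindent(2) $\Rightarrow$ (3). We pass through the Poincar\'e inequality for convex functions, whose equivalence with \eqref{contraction} is due to Bobkov and G\"otze \cite{BG99}. Write $\sigma=\sigma_2$. Let $M(X)$ be one of the matrices in (2), with spectral distribution $\rho'$, and let $\varphi:\R\to\R$ be smooth, convex and Lipschitz.

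Fix a point and work in an eigenbasis of $M$ at this point, with eigenvalues $t_a$. By the Daleckii--Krein formula \cite[Chapter V]{Bh97}, $(\partial_i\varphi(M))_{ab}$ is $(\partial_iM)_{ab}$ times the divided difference of $\varphi$ at $t_a,t_b$. By convexity, the square of this divided difference is at most $\varphi'(t_a)^2+\varphi'(t_b)^2$. Therefore
$$\sum_i|\partial_i\varphi(M)|^2\leq2\tr\big(\varphi'(M)^2\,\Gamma(M)\big)\leq2\sigma^2\tr\varphi'(M)^2.$$
Isotropy gives $\E\varphi(M(X))=(\int\varphi\,d\rho')I$. Applying \eqref{Poincare} to each entry of $\varphi(M)$ and summing, we obtain
\begin{equation}\label{convex Poincare}
\Var_{\rho'}(\varphi)\leq2\sigma^2\int(\varphi')^2\,d\rho'.
\end{equation}
The left hand side is weakly lower semicontinuous in $\rho'$, and the right hand side is weakly continuous. Hence \eqref{convex Poincare} holds for $\rho$.

Let $x\geq0$ and $t=T_\rho(x)$, so that $\rho(t,\infty)\leq e^{-x}/2\leq1/2$. If $\varphi$ vanishes on $(-\infty,t]$, then $\Var_\rho(\varphi)\geq\frac12\int\varphi^2\,d\rho$ by the Cauchy--Schwarz inequality. Approximate $(y-t)_+$ by smooth convex functions of this kind with $0\leq\varphi'\leq1$. This gives
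$$\int(y-t)_+^2\,\rho(dy)\leq4\sigma^2\rho(t,\infty).$$
By Markov's inequality, $\rho[t+4\sigma,\infty)\leq e^{-x}/8<e^{-x-1}/2$. Hence $T_\rho(x+1)\leq T_\rho(x)+4\sigma$. For $x\leq0$, the same argument with $(t-y)_+$ gives $T_\rho(x-1)\geq T_\rho(x)-4\sigma$. Since $T_\rho$ is nondecreasing, we conclude that
$$|T_\rho(x)-T_\rho(y)|\leq4\sigma(|x-y|+2)\leq8\sigma(1+|x-y|).\qedhere$$
\endproof

\section{Counterexamples}

\subsection{A $\T_2$ measure without subgaussian matrix concentration}

\proof[Proof of Theorem \ref{counterexample}]
We may assume $K\geq2^{12}$. Given a large $d$, let $L$ be the largest integer such that $m=2^{L+2}-2$ satisfies $Km^{18}\leq d$. Then $L\geq c\log d$, and $n=\lfloor d/m\rfloor\geq Km^{17}$.

Apply Theorem \ref{realization} to the chain of Lemma \ref{chain}, with $\lambda_j=x_j/15$. Divide the resulting function by $64$, and add $d-mn$ zero rows and columns. We obtain a $1$-Lipschitz function $M$ with values in $\Sym_d$. Its mean vanishes because the points \eqref{quantiles} are symmetric, and
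$$\|M(X)\|=\frac{(L+1)\log2}{960}\qquad\text{almost surely}.$$
The last assertion follows from $n/(32m^3)\geq d/(64m^4)\geq\sqrt d$.
\endproof

\begin{rem}
The measure $\mu$ is singular, but this is inessential, because \eqref{Lipschitz} holds on all of $\R^N$. Let $G$ be an independent standard Gaussian vector. By tensorization and contraction, the law of $X+\varepsilon G$ satisfies $\T_2(1+2\varepsilon^2)$. It has a smooth positive density, and $\|M(X+\varepsilon G)-M(X)\|\leq\varepsilon|G|$. For small $\varepsilon$, the left hand side of \eqref{subgaussian} is thus still of order $\log d$. We have made no attempt to keep $N$ small.
\end{rem}

\subsection{Failure of the matrix transport-entropy inequality}

By Kantorovich duality, the inequality $\T_1$ bounds $\int fh\,d\mu$ by a multiple of $\sqrt{\Ent_\mu(f)}$, for all probability densities $f$ and all centered $1$-Lipschitz $h$. It is weaker than $\T_2$. Its matrix analogue, with constant $a$, reads
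\begin{equation}\label{matrix T1}
\frac1d\int\tr(fM)\,d\mu\leq\Big(\frac ad\int\tr(f\log f)\,d\mu\Big)^{1/2},
\end{equation}
for all positive semidefinite $f:\R^N\to\Sym_d$ with $\int f\,d\mu=I$ and all centered $1$-Lipschitz $M$.

Even this does not follow from $\T_2$ with a universal constant. Take the example above, before adding the zero rows and columns. On the support of $\mu$, let $f$ be $m$ times the projection on the top eigenspace of $M$. Then $\int f\,d\mu=I$ by isotropy. The right hand side of \eqref{matrix T1} equals $\sqrt{a\log m}$, while the left hand side is at least $c\log m$. Hence $a\geq c\log d$.

\appendix
\section{From the restricted inequality to $\T_2$}

The following is the argument of Bobkov, Gentil and Ledoux \cite{BGL01}. We include it to keep track of the test functions, and because our measures are singular.

\begin{prop}\label{HJ}
Let $\mu$ be a probability measure supported on a compact set $\Sigma\subset\R^N$ of diameter $\Delta$, and let $a>0$. Assume that
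$$\Ent_\mu(e^h)\leq a\int|\nabla h|^2e^h\,d\mu$$
for all locally Lipschitz $h$ whose oscillation on $\Sigma$ is at most $\Delta^2/(4a)$. Then $\mu$ satisfies $\T_2(4a)$.
\end{prop}

\proof
For a Lipschitz function $\varphi$ on $\Sigma$ and $t>0$, set
$$Q_t\varphi(x)=\min_{y\in\Sigma}\Big\{\varphi(y)+\frac{|x-y|^2}{2t}\Big\},\qquad x\in\R^N.$$
This is locally Lipschitz in $(x,t)$. Let $r(x,t)$ be the largest distance from $x$ to a minimizer; it is upper semicontinuous in $x$. Comparing the minimizers at two nearby points gives $|\nabla Q_t\varphi|(x)\leq r(x,t)/t$. Using the farthest minimizer as a competitor at time $t+\varepsilon$ gives
\begin{equation}\label{Hamilton}
\limsup_{\varepsilon\downarrow0}\frac{Q_{t+\varepsilon}\varphi(x)-Q_t\varphi(x)}\varepsilon\leq-\frac{r(x,t)^2}{2t^2}\leq-\frac12|\nabla Q_t\varphi|^2(x).
\end{equation}

On $\Sigma$ we have $\min\varphi\leq Q_t\varphi\leq\min\varphi+\Delta^2/(2t)$. So the hypothesis applies to $h_t=tQ_t\varphi/(2a)$. The function $\Psi(t)=\log\int e^{h_t}\,d\mu$ is locally Lipschitz on $(0,\infty)$. At its points of differentiability, \eqref{Hamilton} and Fatou's lemma yield
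$$t\Psi'(t)-\Psi(t)\leq e^{-\Psi(t)}\Big(\Ent_\mu(e^{h_t})-a\int|\nabla h_t|^2e^{h_t}\,d\mu\Big)\leq0.$$
Hence $\Psi(t)/t$ is nonincreasing. As $t\to0$, $Q_t\varphi$ tends to $\varphi$ uniformly on $\Sigma$, and so $\Psi(1)\leq\frac1{2a}\int\varphi\,d\mu$. The variational formula for relative entropy now gives
$$\int Q_1\varphi\,d\nu-\int\varphi\,d\mu\leq2a\,\H(\nu\mid\mu)$$
for all $\nu\ll\mu$. By Kantorovich duality, the supremum of the left hand side over $\varphi$ is half the quadratic transport cost between $\mu$ and $\nu$.
\endproof

\end{document}
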